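\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15.0cm,totalheight=20.0cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\sat}{\ensuremath{{\rm sat}}}

\begin{document}

\title{A Short Proof of the Gutin--Jones--Scheder--Yeo Bound\\ for $3$-Satisfiable MaxSat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CNF formula is 3-satisfiable if every set of at most three of its clauses is satisfiable. Gutin, Jones, Scheder and Yeo (2013) proved that, given an expanding 3-satisfiable formula with $n$ variables and $m$ clauses, one can satisfy at least $\frac23 m+\rho n$ clauses in polynomial time, where $\rho=\frac{2}{453}$. We give a one-page proof of this theorem, with the larger constant $\rho=\frac1{108}$. It uses a single random assignment, in which each variable reads its value from a die and some variables share a die. As a consequence, deciding whether $\frac23 m+k$ clauses of a 3-satisfiable formula can be satisfied has a kernel with fewer than $108k$ variables.
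\end{abstract}

\section{Introduction}

Throughout, a CNF formula $F$ is a set of clauses, and a clause is a nonempty set of literals on distinct variables. Every clause $C$ carries a positive integer weight $w(C)$, which may be written in binary. We write $w(F)$ for the sum of the weights and $V(F)$ for the set of variables occurring in $F$. The weight satisfied by a truth assignment $\tau$ is $\sat_\tau(F)$, and $\sat(F)=\max_\tau\sat_\tau(F)$. For $X\subseteq V(F)$, the clauses in which some variable of $X$ occurs form the subformula $F_X$. We call $F$ \emph{expanding} if $w(F_X)\ge |X|$ for all $X\subseteq V(F)$, and \emph{$t$-satisfiable} if every set of at most $t$ of its clauses is satisfiable.

Lieberherr and Specker \cite{LS82} showed that $\sat(F)\ge\frac23w(F)$ when $F$ is 3-satisfiable, and Yannakakis \cite{Yan94} found a probabilistic proof. The factor $\frac23$ cannot be increased. However, following a similar result of Crowston et al.\ \cite{CGJY} on 2-satisfiable formulas, Gutin, Jones and Yeo \cite{GJY} proved that expanding 3-satisfiable formulas satisfy
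\begin{equation}\label{eq:main}
\sat(F)\ge\frac23w(F)+\rho|V(F)|
\end{equation}
with an absolute constant $\rho>0.0019$; see the survey \cite{GYsurvey}. Gutin, Jones, Scheder and Yeo \cite{GJSY} then gave a simpler proof, with $\rho=\frac2{453}>0.0044$.

The proof in \cite{GJSY} is the simplest earlier one that we know of. It divides the clauses into hard and soft ones (see Section~\ref{sec:pre}) and distinguishes two cases according to the weight of the soft clauses. If this weight is large, Yannakakis's random assignment suffices. If it is small, the soft clauses are discarded and two further random assignments are analyzed, each through an anti-concentration estimate for a weighted sum of Bernoulli variables. The three resulting bounds are then balanced against one another.

We prove (\ref{eq:main}) with $\rho=\frac1{108}>0.0092$ using one random assignment, which gains on the soft and the hard clauses at the same time. The case distinction, the anti-concentration estimates and the balancing all disappear. Every probability that we need concerns at most three dice, so derandomization is immediate as well.

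Several ingredients come from earlier work. The probabilities $\frac23$ and $\frac12$ are those of Yannakakis. From \cite{GJSY} we take the hard and soft clauses, the margin $\frac1{27}$ on the soft ones, the use of expansion to count the variables outside hard clauses, and the idea of seeking a gain on one side of the bipartite graph of hard clauses. Long clauses are also shortened in \cite{CGJY}. Making dependent choices inside induced stars, and independent choices between them, is a known way to bound Max Cut; see Gutin and Yeo \cite[Theorem 2.1]{GYcut}, who recover the Poljak--Turz\'{\i}k bound \cite{PT86} in this way. What we add is a coupling of this kind that preserves Yannakakis's probabilities, together with the observation that at most three variables of each soft clause need to be kept out of it.

The motivation for (\ref{eq:main}) is the study of MaxSat above tight lower bounds, begun by Mahajan and Raman \cite{MR99}. The problem {\sc 3-S-MaxSat-AE} asks, for a 3-satisfiable formula $F$ and a positive integer parameter $k$, whether $\sat(F)\ge\frac23w(F)+k$. It has a kernel with $O(k)$ variables \cite{GJY,GJSY}, and our constant gives one with fewer than $108k$ variables.

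Section~\ref{sec:pre} fixes the terminology. Section~\ref{sec:res} states the theorem and derives its consequences, Section~\ref{sec:proof} proves it, and Section~\ref{sec:disc} mentions what remains open.

\section{Preliminaries}\label{sec:pre}

A 3-satisfiable formula does not contain both $\{x\}$ and $\{\bar x\}$. After exchanging $x$ and $\bar x$ where necessary, we may therefore assume that all unit clauses are positive.

\begin{definition}[\cite{GJSY}]
Let $F$ be 3-satisfiable and let $V_1=\{x:\{x\}\in F\}$. A clause of $F$ is \emph{hard} if it is $\{x\}$, $\{\bar x,y\}$ or $\{\bar x,\bar y\}$ for some variables $x\in V_1$ and $y\notin V_1$. Any other clause is \emph{soft}.
\end{definition}

We need two more consequences of 3-satisfiability.
\begin{description}
\item[(A)] $F$ has no clause $\{\bar x,\bar x'\}$ with $x,x'\in V_1$, since it would contradict $\{x\}$ and $\{x'\}$.
\item[(B)] Two variables occur together in at most one hard clause, since $\{\bar x,y\}$ and $\{\bar x,\bar y\}$ together would contradict $\{x\}$.
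\end{description}

The remaining notions appear only in the corollaries. An \emph{autarky} is an assignment to a set $U\subseteq V(F)$ that satisfies all of $F_U$. A \emph{proper kernel} for a parameterized problem is an equivalent instance, computed in polynomial time, whose parameter is at most the original parameter $k$ and whose size is bounded by a function of $k$.

\section{Main Results}\label{sec:res}

The next statement is the main theorem of \cite{GJSY} with a larger constant. Its proof, in Section~\ref{sec:proof}, relies on no other result.

\begin{theorem}\label{thm:main}
Given an expanding 3-satisfiable CNF formula $F$, one can find in polynomial time a truth assignment $\tau$ with
$$\sat_\tau(F)\ge\frac23w(F)+\frac1{108}|V(F)|.$$
\end{theorem}

As in \cite{GJSY}, formulas that are not expanding are handled by a known lemma on matching autarkies \cite{FKS02,Sze04}. We recall the argument in a form that allows binary weights.

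\begin{lemma}\label{lem:aut}
Given a CNF formula $F$, one can find in polynomial time an autarky on a possibly empty set $U\subseteq V(F)$ such that $F\setminus F_U$ is expanding.
\end{lemma}

\begin{proof}
Take $\min\{w(C),|V(F)|\}$ copies of each clause $C$, join each copy to the variables of $C$, and find a maximum matching in this bipartite graph. Let $U$ consist of the unmatched variables and all variables reachable from them by alternating paths. As there is no augmenting path, every copy of a clause of $F_U$ is matched to a variable of $U$. Letting each matched variable of $U$ satisfy its mate, and setting the rest of $U$ arbitrarily, gives an autarky. The variables outside $U$ are matched to distinct copies of clauses of $F\setminus F_U$, so this formula is expanding.
\end{proof}

\begin{corollary}
Given a 3-satisfiable CNF formula $F$, one can find in polynomial time a set $U\subseteq V(F)$ and a truth assignment $\tau$ with
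$$\sat_\tau(F)\ge\frac23w(F)+\frac13w(F_U)+\frac1{108}|V(F\setminus F_U)|.$$
\end{corollary}

\begin{proof}
Use the autarky of Lemma~\ref{lem:aut} on $U$, and apply Theorem~\ref{thm:main} to $F\setminus F_U$.
\end{proof}

\begin{corollary}
{\sc 3-S-MaxSat-AE} can be solved in time $2^{108k}$ times a polynomial in the input size, and it has a proper kernel with fewer than $108k$ variables.
\end{corollary}

\begin{proof}
Take $U$ from Lemma~\ref{lem:aut}. Obtain $F^*$ from $F$ by replacing $F_U$, if it is nonempty, with one unit clause of weight $w(F_U)$ on a new variable. Then $F^*$ is expanding and 3-satisfiable, $w(F^*)=w(F)$ and $\sat(F^*)=\sat(F)$. If $|V(F^*)|\ge108k$, the answer is {\sc yes} by Theorem~\ref{thm:main}. Otherwise we can try all of the fewer than $2^{108k}$ assignments for $F^*$. This takes polynomial time unless the encoding of $F^*$ is shorter than $2^{108k}$, in which case $(F^*,k)$ is the kernel. In the cases decided in polynomial time, we output a one-variable instance with the same answer.
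\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $n=|V(F)|$ and let $s$ be the total weight of the soft clauses. From each clause with more than three literals select any three, and call them its \emph{core}. A shorter clause is its own core. A clause \emph{fails} under an assignment if all literals of its core are false, so a clause that does not fail is satisfied.

\paragraph{A set of variables.}
At most $3s$ variables occur in cores of soft clauses. At most $s$ variables occur in no hard clause, because they occur only in soft clauses and $F$ is expanding. Split the remaining variables into those in $V_1$ and those outside $V_1$, and let $I$ be a largest of the two parts. Then
\begin{equation}\label{eq:count}
n\le 4s+2|I|,
\end{equation}
and no hard clause contains two variables of $I$. For each $v\in I$ choose a hard clause $C_v$ in which $v$ occurs, with two literals if possible. These $|I|$ \emph{chosen} clauses are distinct.

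\paragraph{The random assignment.}
Each variable $v$ receives a score $r(v)\in\{1,\dots,6\}$. A variable in $V_1$ is set to {\sc true} if and only if its score is at most $4$, and any other variable if and only if its score is at most $3$.

The variables outside $I$ get their scores from independent fair dice. Let $v\in I$. If $C_v=\{v\}$, put $r(v)=1$. Otherwise the second variable $u$ of $C_v$ lies outside $I$, and $v$ reads the top or the bottom face of the die of $u$:
$$
r(v)=\begin{cases}
r(u)&\text{if $C_v$ has the form $\{\bar x,y\}$,}\\
7-r(u)&\text{if $C_v$ has the form $\{\bar x,\bar y\}$.}
\end{cases}
$$
Here $x\in V_1$ and $\{x,y\}=\{u,v\}$.

\paragraph{Chosen clauses.}
A chosen unit clause never fails. A chosen clause $\{\bar x,y\}$ fails only if $r(x)\le4$ and $r(x)=r(y)\ge4$. A chosen clause $\{\bar x,\bar y\}$ fails only if $r(x)\le4$ and $7-r(x)=r(y)\le3$. In both cases failure requires $r(x)=4$, so it has probability at most $\frac16$.

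\paragraph{Other clauses.}
If $C$ is not chosen, the scores in its core are uniform and independent. This is clear if the core has no variable of $I$. Otherwise $C$ is hard and contains exactly one variable $v\in I$. Since $v$ occurs in two different hard clauses, $C_v$ has a second variable $u$, and $r(v)$ is a face of the die of $u$. The second variable of $C$, if there is one, lies outside $I$ and differs from $u$ by (B), so it uses another die.

Thus the literals in the core of $C$ are false independently: with probability $\frac13$ for $x$ and $\frac23$ for $\bar x$ when $x\in V_1$, and with probability $\frac12$ otherwise. If $C$ is hard, it fails with probability $\frac13$. If $C$ is soft, it fails with probability at most $\frac8{27}$. Indeed, a core of three literals gives at most $(\frac23)^3$. A soft clause of two literals is, by (A), either $\{\bar x,x'\}$ with $x,x'\in V_1$, which gives $\frac29$, or has no literal $\bar x$ with $x\in V_1$, which gives at most $\frac14$.

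\paragraph{The expectation.}
Each chosen clause has weight at least $1$. By (\ref{eq:count}), the expected weight of the clauses that do not fail is therefore at least
$$
\frac23w(F)+\Big(\frac13-\frac8{27}\Big)s+\Big(\frac13-\frac16\Big)|I|
=\frac23w(F)+\frac{4s+18|I|}{108}
\ge\frac23w(F)+\frac n{108}.
$$
To find $\tau$, fix the dice one at a time, each to a value that maximizes the conditional expectation of this weight. The conditional expectation never decreases. It is computable in polynomial time, because the failure of a clause depends on at most three dice. \qed

\section{Discussion}\label{sec:disc}

We have not tried to optimize $\rho$. The four clauses $\{x\},\{y\},\{z\},\{\bar x,\bar y,\bar z\}$, each of weight one, form an expanding 3-satisfiable formula with $\sat(F)=3=\frac23\cdot4+\frac19\cdot3$. Hence the best constant in (\ref{eq:main}) lies between $\frac1{108}$ and $\frac19$, and it would be interesting to determine it.

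Gutin et al.\ \cite{GJSY} ask for analogous bounds and kernels for $t$-satisfiable formulas with $t\ge4$. Our argument does not settle these questions. It uses a fact about $t=3$: under Yannakakis's assignment, the clauses that fail with the largest probability are unit clauses and the edges of a simple bipartite graph.

\end{document}
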